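\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}

\title{The probability of delocalisation in the parabolic Anderson model
with Weibull and lighter-tailed potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the parabolic Anderson model on $\Z^d$ with Weibull potential, almost all
of the mass sits at one site with probability tending to one. We determine
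how likely this is to fail. For every Weibull parameter $\gamma>0$, every
$d\ge2$ and every $k\ge1$, the probability that the $k$ heaviest sites miss a
proportion $\eps<1/(k+1)$ of the mass at time $t$ is asymptotic to
$c_k(\eps)\,(\gamma(d\log t)^{1-1/\gamma}/t)^k$, with an explicit constant
$c_k(\eps)$. The result extends to regular tails arbitrarily close to the
double-exponential ones. In dimension one we find a phase transition. For
$\gamma<1$ the same formula holds and the mass is shared by distant sites.
For $\gamma\ge1$ it is shared by consecutive sites, and the probability is of
larger order.
\end{abstract}

\section{Introduction and main results}

\subsection{Parabolic Anderson model}

Let $\{\xi(z):z\in\Z^d\}$ be independent identically distributed random
variables, and let $(\Delta f)(z)=\sum_{y\sim z}[f(y)-f(z)]$. The
\emph{parabolic Anderson model} is the problem
\begin{equation}\label{pam}
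\partial_tu(t,z)=\Delta u(t,z)+\xi(z)u(t,z),\qquad u(0,z)=\one_{\{0\}}(z),
\qquad t>0,\ z\in\Z^d .
\end{equation}
Our potentials are positive and have all moments. By \cite[Theorem 2.1]{GM},
\eqref{pam} then has a unique nonnegative solution, given by the
Feynman--Kac formula. Write $U(t)=\sum_zu(t,z)$ for its total mass. Let
$p_1(t)\ge p_2(t)\ge\cdots$ be the numbers $u(t,z)/U(t)$ in decreasing order,
and put
\[
\rho_k(t)=1-p_1(t)-\dots-p_k(t).
\]
This is the proportion of the mass missed by the best choice of $k$ sites.

\subsection{Intermittency and localisation}

For large $t$ the mass is carried by a small number of remote islands; see
\cite{GKM}. The strongest form of this effect is \emph{complete
localisation}, which means that $\rho_1(t)\to0$ in probability. K\"onig,
Lacoin, M\"orters and Sidorova \cite{KLMS} proved it for Pareto potentials.
For Weibull potentials, $\Prob\{\xi(0)>x\}=e^{-x^\gamma}$, it was proved by
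Sidorova and Twarowski \cite[Theorem 1.1]{ST} when $0<\gamma<2$, and by
Fiodorov and Muirhead \cite{FM} for all $\gamma>0$. Both papers identify the
localisation site as the maximiser of an explicit functional. For
double-exponential tails, Biskup, K\"onig and dos Santos \cite{BKS} showed
that a single bounded island takes the place of the single site.

These theorems say that the probability of delocalisation tends to zero. To
our knowledge its order has not been found for any of these potentials. The
difficulty is one of precision. The logarithms of the contributions of the
best sites differ by $t^{1+o(1)}$, and the functionals of \cite{ST,FM} need
only be accurate on that scale. The mass is shared when two of these
logarithms differ by $O(1)$. Such accuracy has been reached for some Pareto
potentials, in the study of a partially duplicated potential \cite{MPS} and
of the total mass \cite{S}, but with errors controlled only in probability.

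In this paper we compute the probability of delocalisation. We assume
throughout that
\begin{itemize}
\item[(A)] $\xi(0)$ has the law of $G(\mathcal E)$, where $\mathcal E$ is
standard exponential, $G:(0,\infty)\to(0,\infty)$ is continuously
differentiable, $G'$ is positive and regularly varying at infinity with some
index $\beta$, and $yG'(y)\to\infty$ as $y\to\infty$.
\end{itemize}
The Weibull law corresponds to $G(y)=y^{1/\gamma}$ and $\beta=1/\gamma-1$.
Other examples are the modulus of a Gaussian variable and the tails
$\exp\{1-e^{x^\chi}\}$ with $0<\chi<1$. The last condition in (A) cannot be
dropped, since $yG'(y)$ tends to a constant for double-exponential tails.
Define
\[
a_t=G(d\log t),\qquad \sigma_t=G'(d\log t),\qquad b_t=\sigma_t\log t,\qquad
\alpha_t=\frac1{t\sigma_t}.
\]
In the Weibull case $b_t=a_t/(\gamma d)$ and
$\alpha_t=\gamma(d\log t)^{1-1/\gamma}/t$.

Our first statement is a by-product of the proofs and fixes the typical
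scale. For Weibull potentials it gives the exact order of $\rho_1(t)$, which
was known up to a factor $(\log t)^{o(1)}$ from \cite{FM}.

\begin{theorem}[Size of the remainder]\label{t1}
Let $d\ge1$. There are $c,C>0$ such that
$\Prob\{c/a_t\le\rho_1(t)\le C/b_t\}\to1$ as $t\to\infty$.
\end{theorem}

The main theorem describes the tail beyond this scale. For
$0<\eps<1/(k+1)$ let $c_k(\eps)$ be the volume of
\[
B_k(\eps)=\{y\in(0,\infty)^k:1+e^{y_1}+\dots+e^{y_k}\le1/\eps\}.
\]

\begin{theorem}[Probability of delocalisation]\label{t2}
Let $d\ge2$, $k\ge1$ and $0<\eps_0<1/(k+1)$. There is $C>0$ such that, as
$t\to\infty$,
\begin{equation}\label{main}
\Prob\{\rho_k(t)\ge\eps\}\sim c_k(\eps)\,\alpha_t^k
\end{equation}
uniformly in $\eps\in[C/b_t,\eps_0]$. Moreover, for fixed $\eps$ and
conditionally on $\rho_k(t)\ge\eps$, we have $\rho_{k+1}(t)\to0$ in
probability, and $(\log[p_i(t)/p_{k+1}(t)])_{i\le k}$ converges weakly to the
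uniform law on $B_k(\eps)\cap\{y_1>\dots>y_k\}$.
\end{theorem}

\begin{remark}
For Weibull potentials with any $\gamma>0$, for $d\ge2$ and $\eps<1/2$, the
case $k=1$ reads
\[
\Prob\Big\{\max_z\frac{u(t,z)}{U(t)}\le1-\eps\Big\}\sim
\frac{\gamma(d\log t)^{1-1/\gamma}}{t}\,\log\frac{1-\eps}{\eps}.
\]
This is the optimal quantitative form of complete localisation, as no rule
for choosing the site does better than taking the heaviest one. By
Theorem~\ref{t1}, the lower limit $C/b_t$ for $\eps$ is sharp up to a
constant in the Weibull case.
\end{remark}

\begin{remark}
Under the Poisson--Dirichlet law $\mathrm{PD}(\alpha,0)$ the variables
$\log(p_i/p_{i+1})$ are independent and exponential with rates $i\alpha$; see
\cite{PY}. So, for fixed $\eps$, Theorem~\ref{t2} matches the predictions of
$\mathrm{PD}(\alpha_t,0)$ on rare events of every order $\alpha_t^k$. Large
deviations of Poisson--Dirichlet laws with small parameters are studied in
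\cite{FG}.
\end{remark}

\subsection{Dimension one}

The mass can also be shared because two very high values of $\xi$ occur side
by side. This has probability $t^{-d+o(1)}$, so for $d=1$ it competes with
\eqref{main}. Let
$\Sigma_\eps=\{\pi\in[\eps,1]^{k+1}:\sum_i\pi_i=1\}$, with the measure
$d\pi=d\pi_1\cdots d\pi_k$, and define
\[
V(\pi)=\sum_{i=1}^k\Big(\frac{\pi_i}{\pi_{i+1}}+\frac{\pi_{i+1}}{\pi_i}\Big),
\qquad
J(\pi)=\frac{\sum_{i=1}^{k+1}\pi_i^2}{\pi_1\pi_{k+1}\prod_{i=1}^{k+1}\pi_i},
\qquad v_k(\eps)=\max_{\Sigma_\eps}V .
\]
Put $r_t=t\sigma_t/\log a_t$. For $d=1$ and Weibull potentials this is the
spatial scale $t(\log t)^{1/\gamma-1}/\log\log t$ of \cite{ST}.

\begin{theorem}[Phase transition in dimension one]\label{t3}
Let $d=1$ and $k\ge1$, and fix $0<\eps<1/(k+1)$.
\begin{itemize}
\item[(a)] If $\beta>0$, in particular for Weibull potentials with
$\gamma<1$, then \eqref{main} and the conditional limits of
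Theorem~\ref{t2} hold.
\item[(b)] For Weibull potentials with $1\le\gamma<2$,
\[
\Prob\{\rho_k(t)\ge\eps\}\sim\frac{k!}{k+1}\,(2r_t\sigma_t)^{-k}
\int_{\Sigma_\eps}J(\pi)\,e^{V(\pi)/\sigma_t}\,d\pi .
\]
\item[(c)] If $\beta<0$, in particular for Weibull potentials with any
$\gamma>1$, then
\[
\Prob\{\rho_k(t)\ge\eps\}=t^{-k}\exp\{(v_k(\eps)+o(1))/\sigma_t\}.
\]
\end{itemize}
In cases (b) and (c), conditionally on $\rho_k(t)\ge\eps$, the $k+1$ heaviest
sites are consecutive with probability tending to one.
\end{theorem}

\begin{remark}
For the exponential law and $k=1$, part (b) gives
\[
\Prob\{\rho_1(t)\ge\eps\}\sim\frac{\log\log t}{t}
\int_0^{\log((1-\eps)/\eps)}\cosh\theta\;e^{2\cosh\theta}\,d\theta .
\]
Among Weibull potentials, the only case in which we do not obtain an
asymptotic equivalent is $d=1$, $\gamma\ge2$. There, part (c) identifies the
correction to $t^{-k}$ only on the logarithmic scale. For $d=1$ and $\beta=0$
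we treat only the exponential law.
\end{remark}

\subsection{Outline of the proofs}

We do not approximate the contribution of a site by an explicit functional.
Instead, we let $e^{W_z}$ be the exact Feynman--Kac weight of the paths that
spend almost all of their time at $z$. By construction, the Jacobian matrix
of $(W_z)$ with respect to $\xi$ is close to $t$ times the identity, whatever
the potential. A change of variables then gives a local limit theorem for the
gaps between the largest $W_z$. Upper bounds come from shifting the
potential, in the spirit of Wegner's estimate \cite{W}.

It remains to connect these weights with the solution, outside an event of
probability $o(\alpha_t^k)$. At this precision high sites can be close to each
other, and there is no useful spectral gap. We group the high sites into
clusters and show, without any gap, that a typical path settles in one
cluster. Sorting paths by the best peak that they visit, and comparing with
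principal eigenfunctions, are ideas from \cite{GKM,BKS}. Integrating out the
waiting times along a fixed trajectory is as in \cite{HMS,ST}.

Section~\ref{s2} sets up the notation. Section~\ref{s3} contains the local
limit theorem, and Section~\ref{s4} removes the negligible paths. We prove
Theorems~\ref{t1} and~\ref{t2} in Section~\ref{s5}, and Theorem~\ref{t3} in
Section~\ref{s6}.

\section{Preliminaries}\label{s2}

We fix $k$ and a number $\eta>0$ that is small in terms of $d$, $k$ and
$\beta$. All statements are for sufficiently large $t$. Constants $c,C>0$ may
change from line to line and may depend on $\eta$, but the constants implicit
in $O(\eta)$ do not. We write $\ell=\log t$ and $|z|=\sum_i|z_i|$, and we
usually drop the index $t$.

\subsection{Scales and typical potentials}

Let $H=G^{-1}$ and $h=H'$. The tail of $\xi(0)$ is $\bar F=e^{-H}$ and its
density is $f=h\bar F$. By the uniform convergence theorem
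\cite[Theorem 1.5.2]{BGT}, $G'(x\ell)/\sigma\to(x/d)^\beta$ locally uniformly
in $x>0$. We have $\sigma=\ell^{\beta+o(1)}$, $b\to\infty$ and
$cb\le a\le\ell^C$. For each small fixed $\delta>0$ it follows that
\begin{gather}
h=(1+O(\delta))/\sigma\quad\text{on }I_\delta=[a-\delta b,a+\delta b],
\label{haz}\\
t^{-d+\delta/2}\le\bar F(a-\delta b)\le t^{-d+2\delta},\qquad
\bar F(a+\delta b)\le t^{-d-\delta/2}.\label{tail}
\end{gather}
Put
\begin{gather*}
L=a-\eta b,\qquad L'=a-\eta b/2,\qquad \bar a=G(3(d+k+3)\ell),\\
\Lambda=\{z\in\Z^d:|z|\le tb\},\qquad\kappa=(\log b)^{-1/4},\qquad
R=\lceil t^{5\eta}\rceil .
\end{gather*}
Then $\bar a\le a+Cb$, and $h\asymp1/\sigma$ on $[L,\bar a+\sigma]$.

A site of $\Lambda$ is \emph{high} if $\xi(z)>L$, and \emph{low} otherwise.
Let $\Pi$ be the set of high sites. Two distinct high sites form a
\emph{close pair} if their distance is at most $2R+1$. The connected
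components of $\Pi$ for this relation are called \emph{clusters}. For a
cluster $A$, let $A^+=\{x\in\Lambda:\dist(x,A)\le R\}$. The sets $A^+$ are
pairwise disjoint and nonadjacent.

Let $\cG$ be the event that
\begin{itemize}
\item[(G1)] $\xi(z)\le G((d+k+3)\log(t+|z|))$ for all $z\in\Z^d$, so that
$\xi(z)\le\bar a$ for $|z|\le t^2$;
\item[(G2)] at least $k+2$ sites satisfy $|z|\le t^{1-\eta/(10d)}$ and
$\xi(z)\ge a-\eta b/4$;
\item[(G3)] $|\Pi|\le t^{3\eta}$, and each cluster has at most $2k+6$ sites.
\end{itemize}

\begin{lemma}\label{good}
$\Prob(\cG^c)=O(t^{-k-3})$.
\end{lemma}

\begin{proof}
For (G1), sum $(t+|z|)^{-d-k-3}$ over $z$. By \eqref{tail}, the number of
sites in (G2) is binomial with mean at least $ct^{\eta/40}$, and $|\Pi|$ is
binomial with mean at most $t^{2\eta+o(1)}$. Chernoff's bound applies to
both. A cluster with at least $n=2k+7$ sites contains a connected subset of
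$n$ sites. The probability that one exists is at most
$C|\Lambda|R^{d(n-1)}t^{-(d-2\eta)n}\le t^{-(n-1)/2}$.
\end{proof}

\subsection{Paths and their weights}

We replace $\Delta$ by the adjacency operator $\Delta_0=\Delta+2d$. This
multiplies $u$ by $e^{2dt}$ and does not change
\[
q(x)=u(t,x)/U(t).
\]
We write $U=U(t)$ and $q(D)=\sum_{x\in D}q(x)$.

A \emph{path} of duration $s$ consists of a nearest-neighbour sequence
$y=(y_0,\dots,y_n)$, its \emph{skeleton}, and sojourn times $s_0,\dots,s_n$
with sum $s$. The \emph{weight} is the measure on paths with density
$\exp\{\sum_js_j\xi(y_j)\}$ with respect to $ds_0\cdots ds_{n-1}$. Unless we
say otherwise, paths start at $0$ and have duration $t$. The Feynman--Kac
formula says that $u(t,x)$ is the weight of the paths ending at $x$.

Let $w_s(y)$ be the weight of all paths of duration $s$ with skeleton $y$. If
$\xi^*=\xi(y_{j^*})$ is the largest value of $\xi$ along $y$, then
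\begin{equation}\label{skel}
w_t(y)=e^{t\xi^*}\int\one\Big\{\sum_{j\ne j^*}s_j\le t\Big\}
\prod_{j\ne j^*}e^{-(\xi^*-\xi(y_j))s_j}\,ds_j .
\end{equation}
For $D\subset\Lambda$, let $\cH_D$ be the operator $\Delta_0+\xi$ on $D$ with
zero boundary conditions, and let $\lambda(D)$ be its largest eigenvalue. The
kernel $K^D_s(x,y)$ of $e^{s\cH_D}$ is the weight of the paths of duration
$s$ from $x$ to $y$ that stay in $D$.

Let $T_A$ be the time that a path spends in $A$. For nonempty
$A\subset\Lambda$ define
\[
W_A=\log\big(\text{weight of the paths that stay in $\Lambda$ and satisfy }
T_A\ge(1-\kappa)t\big),
\]
and write $W_z=W_{\{z\}}$. These quantities make sense for every real
potential on $\Lambda$, and they do not depend on $\eta$. We call a set of
paths \emph{negligible} if its weight is at most $t^{-2}U$.

\begin{lemma}\label{apriori}
The following hold on $\cG$.
\begin{itemize}
\item[(a)] At least $k+2$ sites have $W_z\ge t(a-\eta b/3)$, and so
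$\log U\ge t(a-\eta b/3)$. Every low site has $W_z\le tL'$.
\item[(b)] The paths with more than $N=\kappa^2tb$ jumps are negligible. All
other paths stay in $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $z$ as in (G2). Follow a fixed shortest route to $z$, with each
sojourn shorter than $1/|z|$, and then stay at $z$. This gives
$W_z\ge(t-1)\xi(z)-|z|\log|z|$, and the last term is $o(t)$. If $z$ is low,
then $W_z\le t(2d+L+\kappa(\bar a-L))=t(L+o(b))$.

(b) The paths with $n$ jumps have weight at most
$(2det/n)^n\exp\{t\max_{|z|\le n}\xi(z)\}$. For $N<n\le t^2$ this is at most
$\exp\{t(a+Cb)-\frac12n\log b\}$, and $N\log b=tb\sqrt{\log b}$. For $n>t^2$
it is at most $e^{-n}$, by (G1). Sum over $n$ and use (a).
\end{proof}

\section{Gaps between the weights}\label{s3}

In this section we study the joint law of the largest weights. Given disjoint
nonempty sets $A_1,\dots,A_j\subset\Lambda$ and $s\in\R^j$, write
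$\xi^s=\xi+\sum_is_i\one_{A_i}$.

\begin{lemma}\label{jac}
Let $\mathcal M$ be a nonempty family of nonempty subsets of
$\Lambda\setminus\bigcup_iA_i$. For every potential $\xi$, the map
\[
\Phi(s)=\Big(W_{A_i}(\xi^s)-\max_{A\in\mathcal M}W_A(\xi^s)\Big)_{i\le j}
\]
has the form $t(s+\psi(s))$, where $\psi$ is $3\kappa$-Lipschitz for the
maximum norm. In particular, $\Phi$ is a bi-Lipschitz bijection of $\R^j$
with Jacobian $(1+O(\kappa))t^j$ almost everywhere.
\end{lemma}

\begin{proof}
The derivative $\partial W_A/\partial\xi(x)$ is the mean time spent at $x$
under the normalised weight on the paths defining $W_A$. These derivatives
are nonnegative and sum to $t$, and those with $x\in A$ sum to at least
$(1-\kappa)t$. Hence $W_{A_i}(\xi^s)-ts_i$ is $2\kappa t$-Lipschitz in $s$,
and $W_A(\xi^s)$ is $\kappa t$-Lipschitz for each $A\in\mathcal M$. The last
claim follows from the contraction principle.
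\end{proof}

\begin{lemma}\label{shift}
Let $\sum_i|A_i|$ be bounded, and let $\theta_1,\dots,\theta_j\in(0,\sigma]$.
Let $S$ be an event on which $\xi$ takes values in $[L,\bar a]$ on
$\bigcup_iA_i$. Suppose that, for every potential $\xi$, the set
$\{s:\xi^s\in S\}$ has volume at most $v$. Let $S^+$ be an event that
contains $\xi^s$ whenever $\xi\in S$ and $s\in\prod_i[0,\theta_i]$. Then
\[
\Prob(S)\le\frac{Cv}{\theta_1\cdots\theta_j}\Prob(S^+).
\]
\end{lemma}

\begin{proof}
We have $f(x+s)\ge cf(x)$ for $x\in[L,\bar a]$ and $0\le s\le\sigma$. Hence
$\Prob\{\xi^{-s}\in S\}\ge c\Prob(S)$ for $s\in\prod_i[0,\theta_i]$.
Integrate over such $s$. By Fubini's theorem, the integral of the left-hand
side is at most $v\Prob(S^+)$.
\end{proof}

Suppose that we shift $A_1,\dots,A_{j-1}$ and take $\mathcal M=\{A_j\}$. By
Lemma~\ref{jac}, the shifts for which $|W_{A_i}-W_{A_j}|\le M$ for all $i$
have volume at most $(4M/t)^{j-1}$. Therefore, if $E$ is an increasing event
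on which $\bigcup_iA_i\subset\Pi$, then
\begin{equation}\label{res}
\Prob\big(\cG\cap E\cap\{|W_{A_i}-W_{A_j}|\le\ell\text{ for all }i\}\big)
\le C(\alpha\ell)^{j-1}\Prob(E).
\end{equation}

Let $W^{(1)}\ge W^{(2)}\ge\cdots$ be the ordered values of
$(W_z)_{z\in\Lambda}$, and put $Y=(W^{(i)}-W^{(k+1)})_{i\le k}$.

\begin{prop}\label{llt}
Uniformly over Borel sets $B\subset\{y\in\R^k:\ell\ge y_1>\dots>y_k>0\}$,
\[
\Prob\{Y\in B\}=(1+o(1))\,k!\,\alpha^k\operatorname{vol}(B)+o(\alpha^k).
\]
\end{prop}

\begin{proof}
Put $\delta=10(k+1)\eta$ and $Q=(0,2\eta tb]^k$. Fix a tuple
$\mathbf z=(z_1,\dots,z_k)$ of distinct sites of $\Lambda$, and condition on
the potential at all other sites. Consider
\[
\Phi_{\mathbf z}=\Big(W_{z_i}-\max_{z\notin\{z_1,\dots,z_k\}}W_z\Big)_{i\le k}
\]
as a function of $x=(\xi(z_i))_{i\le k}$. By Lemma~\ref{jac}, it has an
inverse $y\mapsto x(y)$, and
\begin{equation}\label{inv}
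\|x(y)-x(0)-y/t\|_\infty\le4\kappa\|y\|_\infty/t .
\end{equation}
Its conditional density is $(1+O(\kappa))t^{-k}\prod_if(x_i(y))$. In
particular, there are almost surely no ties among the $k+1$ largest weights.

The event $E_{\mathbf z}=\{x(0)\in I_{2\delta}^k\}$ and the variable
$m_{\mathbf z}=\one_{E_{\mathbf z}}\prod_i\bar F(x_i(0))$ are determined by
the conditioning. On $E_{\mathbf z}$ we have $x(y)\in I_{3\delta}^k$ for
$y\in Q$. By \eqref{haz} and \eqref{inv}, the conditional density at $y\in Q$
is then
\[
(1+O(\eta))\,\alpha^km_{\mathbf z}
\exp\{-(1+O(\eta))\,\alpha(y_1+\dots+y_k)\}.
\]
Let $m=\sum_{\mathbf z}\mathrm E\,m_{\mathbf z}$. Since
$\alpha tb=\ell\to\infty$ and $\alpha\ell\to0$, integration gives
\begin{align}
\sum_{\mathbf z}\Prob(E_{\mathbf z}\cap\{\Phi_{\mathbf z}\in Q\})
&=(1+O(\eta))\,m,\label{sumQ}\\
\sum_{\mathbf z}\Prob(E_{\mathbf z}\cap\{\Phi_{\mathbf z}\in B\})
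&=(1+O(\eta))\,m\,\alpha^k\operatorname{vol}(B).\label{sumB}
\end{align}

We find $m$ from \eqref{sumQ}. The vector $\Phi_{\mathbf z}$ has positive
coordinates exactly when $\mathbf z$ lists the sites of the $k$ largest
weights in some order. So the left-hand side of \eqref{sumQ} is at most $k!$.
The event $\cG\cap\{\max_\Lambda\xi\le a+\eta b\}$ has probability tending to
one, by \eqref{tail}. On this event $W^{(1)}\le t(a+\eta b+2d)$. By
Lemma~\ref{apriori}(a), each of the $k!$ tuples above then has
$x\in I_\eta^k$ and $\Phi_{\mathbf z}\in Q$, and \eqref{inv} gives
$x(0)\in I_{5\eta}^k$. Hence $m=(1+O(\eta))k!$.

The events $\{\Phi_{\mathbf z}\in B\}$ are disjoint, and their union is
$\{Y\in B\}$. It remains to remove $E_{\mathbf z}$ from \eqref{sumB}. On
$\cG$, the $k+1$ largest weights belong to high sites. If moreover
$\Phi_{\mathbf z}\in B$ and $E_{\mathbf z}$ fails, then one of these sites has
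$\xi>a+\delta b$, by \eqref{inv}. By \eqref{res} and \eqref{tail}, the
probability that this happens for some $\mathbf z$ is at most
\[
C|\Lambda|^{k+1}(\alpha\ell)^k\bar F(L)^k\bar F(a+\delta b)
\le\alpha^kt^{2k\eta-\delta/2+o(1)}=o(\alpha^k).
\]
Also $\Prob(\cG^c)=o(\alpha^k)$. This proves the claim with $O(\eta)$ in place
of $o(1)$. Since $Y$ does not depend on $\eta$, we may let $\eta\to0$.
\end{proof}

\section{Negligible paths of the random walk}\label{s4}

This section is deterministic, and we work on $\cG$ throughout. We show that
almost all of the weight comes from paths that settle in a single cluster.

A \emph{run} of length $m$ is a sequence of $m$ consecutive sojourns at low
sites, each of which begins and ends with a jump. A run of length $R$ is
called \emph{long}. If a path in $\Lambda$ visits a cluster $A$ and makes no
long run afterwards, then it stays in $A^+$ from that visit on.

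\begin{lemma}\label{runs}
Let $D\subset\Lambda$ satisfy $\lambda(D)\ge L'$, and let $x\in D$ and
$s\le t$. Consider the paths of duration $s$ from $x$ in $D$ that contain
successive runs of lengths $m_1,\dots,m_j$, separated by at least one
sojourn. Their weight is at most
\[
|\Lambda|^{1/2}e^{s\lambda(D)}(2dt)^j
\Big(\frac{4d}{\eta b}\Big)^{m_1+\dots+m_j}.
\]
In particular, the paths that contain a long run have weight at most
$e^{s\lambda(D)-R}$.
\end{lemma}

\begin{proof}
Mark the runs, which can only increase the total weight. Let $P$ be the
projection onto the low sites of $D$. A run with sojourn times
$s_1,\dots,s_m$ corresponds to the operator
$\Delta_0Pe^{s_1\xi}\Delta_0\cdots Pe^{s_m\xi}\Delta_0$, whose norm is at most
$(2d)^{m+1}e^{L\sum s_i}$. Each of the $j+1$ remaining pieces corresponds to
an operator $e^{s'\cH_D}$, of norm $e^{s'\lambda(D)}$. Summing over the
endpoint costs a factor $|\Lambda|^{1/2}$. After we extract
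$e^{s\lambda(D)}$, each sojourn time within a run integrates to at most
$(\lambda(D)-L)^{-1}\le2/(\eta b)$. Finally, integrate $j$ of the remaining
durations over $[0,t]$.
\end{proof}

We now order the peaks. Put $D_1=\Lambda$. As long as
$\lambda_i=\lambda(D_i)\ge L'$, choose a nonnegative principal eigenfunction
$\phi_i$ of $\cH_{D_i}$ and a site $z_i$ with $\phi_i(z_i)=\max\phi_i=1$, and
put $D_{i+1}=D_i\setminus\{z_i\}$. The eigenvalue equation gives
$\xi(z_i)\ge L'-2d$. So each $z_i$ is high, and the procedure stops after at
most $|\Pi|$ steps.

A path is of \emph{class $i$} if it stays in $D_i$ and visits $z_i$. Since
$\phi_i\le1=\phi_i(z_i)$, we have
\begin{equation}\label{vi}
e^{s\lambda_i}\le\sum_yK_s^{D_i}(z_i,y)\le|\Lambda|^{1/2}e^{s\lambda_i}
\qquad\text{for all }s\ge0.
\end{equation}

\begin{prop}\label{paths}
Outside a set of weight at most $U/(2t)$, every path makes at most $N$ jumps
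and belongs to some class $i$. Moreover, if $A$ is the cluster of $z_i$, then
the path stays in $A^+$ during $[t/2,t]$ and satisfies $T_A\ge(1-\kappa)t$.
\end{prop}

\begin{proof}
The paths in $\Lambda$ that belong to no class have weight at most
$|\Lambda|^{1/2}e^{tL'}$. By Lemma~\ref{apriori} we may discard them, as well
as the paths with more than $N$ jumps. We discard three further sets.

\emph{Step 1. Paths that spend more than $\kappa t/4$ at low sites.} Fix a
skeleton with at most $N$ jumps and with $\xi^*\ge L'-2d$. In \eqref{skel},
integrate out the sojourn times at high sites. The sojourn times at low sites
then have the law of independent exponential variables with rates at least
$\eta b/3$, reweighted by a nonincreasing function of their sum. Such a
reweighting makes the sum stochastically smaller. By Chernoff's bound, the
sum exceeds $\kappa t/4$ with probability at most
$2^{N+1}e^{-\eta\kappa tb/24}\le e^{-t}$.

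\emph{Step 2. Paths of class $i$ with a long run after the first visit to
$z_i$.} Split the path at that visit. By Lemma~\ref{runs} and \eqref{vi},
these paths carry at most a proportion $e^{-R}$ of the weight of class $i$.

\emph{Step 3. Paths that make a long run after they have spent time $2\tau$
at one site, where $\tau=t^{1-4\eta}$.} Consider such a path of class $i$
that was not discarded in Step 2, and call the site $x$. The first visit to
$z_i$ comes after the run. The pairs of times $(s,s')$ before the run at
which the path is at $x$, with $s'-s\ge\tau$, form a set of area at least
$\tau^2/4\ge1$.

Write $K=K^{D_i}$. Let $g_s$ be the weight of the paths of duration $s$ from
$x$ in $D_i$ that visit $z_i$. Let $\tilde g_s\le g_s$ be the weight of those
among them that contain a long run. The weight that we have to bound is at
most
\begin{equation}\label{three}
\sum_i\sum_{x\in D_i}\iint_{0\le s,\ s+\tau\le s'\le t}
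K_s(0,x)\,K_{s'-s}(x,x)\,\tilde g_{t-s'}\,ds\,ds'.
\end{equation}

Suppose first that $K_{s'-s}(x,x)\le e^{(s'-s)\lambda_i-\ell^2}$. Splitting at
the first visit to $z_i$ and using \eqref{vi}, we get
$e^{(s'-s)\lambda_i}g_{t-s'}\le|\Lambda|^{1/2}g_{t-s}$. Since
$K_s(0,x)g_{t-s}\le U$, the integrand is at most
$|\Lambda|^{1/2}e^{-\ell^2}U$.

In the opposite case, Jensen's inequality for the spectral measure of
$\cH_{D_i}$ at $x$ gives
\[
K_{t-s}(x,x)\ge K_{s'-s}(x,x)^{(t-s)/(s'-s)}
\ge e^{(t-s)\lambda_i-\ell^2t/\tau}\ge e^{(t-s)\lambda_i-R/2}.
\]
By Lemma~\ref{runs},
$K_{s'-s}(x,x)\tilde g_{t-s'}\le e^{(t-s)\lambda_i-R}$. Since
$K_s(0,x)K_{t-s}(x,x)\le U$, the integrand is at most $e^{-R/2}U$. The sums
and integrals in \eqref{three} contribute only a power of $t$, so this set of
paths is negligible too.

Now take a remaining path. By Step 1 it spends at least $\kappa t/4$ at high
sites before time $\kappa t/2$. By (G3) it spends at least $3\tau$ of this
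time at one high site. By Step 3 it then stays in $A^+$ during
$[\kappa t/2,t]$, where $A$ is the cluster of that site. By Step 2, $z_i\in A$.
Using Step 1 again, we get $T_A\ge t-\kappa t/2-\kappa t/4$.
\end{proof}

\begin{lemma}\label{mass}
On $\cG$ we have
\begin{itemize}
\item[(a)] $\sum_A|q(A^+)-e^{W_A}/U|\le1/t$, where the sum is over all
clusters;
\item[(b)] $q(\{x:\dist(x,\Pi)\ge m\})\le(C/b)^m+1/t$ for all $m\ge1$;
\item[(c)] $\rho_1(t)\ge c/a$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A path retained in Proposition~\ref{paths} ends in $A^+$ if and only if
$T_A\ge(1-\kappa)t$. Each discarded path is counted at most twice in the sum.

(b) Let $\tilde u(x)$ be the weight of the paths in $\Lambda$ that end at $x$
and have $\xi^*\ge L'-2d$. Suppose that $x$ is low. In \eqref{skel}, drop the
last sojourn time from the indicator and integrate it out. This gives
$\tilde u(x)\le\frac3{\eta b}\sum_{y\sim x}\tilde u(y)$. Sum over the sites at
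distance at least $m$ from $\Pi$, and iterate. The paths not counted by
$\tilde u$ have weight at most $U/t$.

(c) Let $y$ be a skeleton with $n\le N$ jumps. Rescaling the sojourn times
gives $w_{t-s}(y)\ge(1-s/t)^ne^{-s\bar a}w_t(y)\ge cw_t(y)$ for $s\le1/a$. If
we extend $y$ by one step, the new skeleton therefore has weight at least
$\int_0^{1/a}w_{t-s}(y)\,ds\ge cw_t(y)/a$. So
$q(x')\ge(c/a)(q(x)-1/t)$ whenever $x'\sim x$. Apply this at the heaviest
site $x$ if $q(x)\ge1/2$; otherwise the claim is trivial.
\end{proof}

\section{Localisation}\label{s5}

We now combine the last two sections. Call a cluster $A$ \emph{relevant} if
$e^{W_A}\ge U/t$. The values $W_A$ of any two relevant clusters differ by at
most $\ell$. Let $\mathsf j$ be the number of relevant clusters, and let
$\mathsf n$ be the total number of their sites, which we also call relevant.
By Lemma~\ref{mass} and (G3),
\begin{equation}\label{rel}
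\text{on $\cG$, the relevant sites carry $q$-mass at least $1-C/b$.}
\end{equation}

\begin{lemma}\label{count}
\begin{itemize}
\item[(a)] For $2\le n\le k+2$,
$\Prob(\cG\cap\{\mathsf n\ge n\})\le t^{-(n-1)+O(\eta)}$.
\item[(b)] $\Prob(\cG\cap\{\mathsf n=k+1,\ \mathsf j\le k\})
\le t^{-k-(d-1)+O(\eta)}$.
\item[(c)] With probability at most $t^{-k-d+O(\eta)}$ the following all
hold: $\cG$ occurs, there is a close pair, and there are $k+1$ high sites
whose values $W_z$ differ by at most $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
For bounded $n$, there are at most $C|\Lambda|^jR^{d(n-j)}$ possible choices
of $j$ clusters with $n$ sites in total. By \eqref{res} and \eqref{tail}, the
probability that $\cG$ holds and some such choice consists of relevant
clusters is at most
\[
C|\Lambda|^jR^{d(n-j)}(\alpha\ell)^{j-1}t^{-(d-2\eta)n}
=t^{-(j-1)-d(n-j)+O(\eta)}.
\]
This gives (b). For (a), apply it to a minimal family of relevant clusters
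with at least $n$ sites in total; by (G3) that total is bounded.

For (c), apply \eqref{res} to the $k+1$ single sites. Take for $E$ the event
that these sites and the two members of the pair, which need not be distinct
from them, are high. Every site involved contributes a factor
$\bar F(L)\le t^{-d+2\eta}$. One member of the pair has at most $CR^d$
possible positions given the other, and every other site has at most
$|\Lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The lower bound is Lemma~\ref{mass}(c). The upper bound follows from
\eqref{rel} and Lemma~\ref{count}(a) with $n=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
We allow $d=1$ for the moment. We discard $\cG^c$, the event
$\{\mathsf n\ge k+2\}$ and the event in Lemma~\ref{count}(c). Their total
probability is $O(t^{-k-1/2})$. Put
$\Theta=(1+e^{Y_1}+\dots+e^{Y_k})^{-1}$.

Suppose that there is no close pair, so that all clusters are single sites.
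By Lemma~\ref{apriori}(a), the $k+1$ largest weights belong to high sites.
These include all relevant sites. By Lemma~\ref{mass},
\begin{equation}\label{approx}
p_i(t)=\frac{e^{W^{(i)}}}{e^{W^{(1)}}+\dots+e^{W^{(k+1)}}}+O(1/b)
\quad\text{for }i\le k+1,\qquad |\rho_k(t)-\Theta|\le C_0/b .
\end{equation}
We take $C_0$ larger than the constant in \eqref{rel}. For $\eps\ge2C_0/b$
define
\[
\cR=\cG\cap\{\rho_k(t)\ge\eps,\ \mathsf n=k+1,\ \mathsf j\le k\}.
\]
We claim that, off the discarded events,
\begin{equation}\label{sand}
\{\Theta\ge\eps+C_0/b\}\subset\{\rho_k(t)\ge\eps\}\setminus\cR
\subset\{\Theta\ge\eps-C_0/b\}.
\end{equation}
On the first event we have $Y_1\le\ell$. Hence there is no close pair, $\cR$
fails, and \eqref{approx} applies. On the middle event, \eqref{rel} forces
$\mathsf n=\mathsf j=k+1$. Again there is no close pair, and \eqref{approx}
applies. This proves the claim.

By Proposition~\ref{llt}, the outer events in \eqref{sand} have probability
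$(1+o(1))c_k(\eps\pm C_0/b)\alpha^k$. The function $c_k$ is continuous and
positive, and $c_k(\eps)\sim\log^k(1/\eps)$ as $\eps\to0$. Therefore
\begin{equation}\label{split}
\Prob\{\rho_k(t)\ge\eps\}=(1+o(1))\,c_k(\eps)\alpha^k+\Prob(\cR)
\end{equation}
uniformly in $\eps\in[2C_0/b,\eps_0]$.

If $d\ge2$, then $\Prob(\cR)=o(\alpha^k)$ by Lemma~\ref{count}(b), which
proves \eqref{main}. For fixed $\eps$, the events $\{\rho_k(t)\ge\eps\}$ and
$\{\Theta\ge\eps\}$ then differ by an event of probability $o(\alpha^k)$. The
conditional limits follow from \eqref{approx} and Proposition~\ref{llt}.
\end{proof}

\section{Dimension one}\label{s6}

Let $d=1$ and fix $\eps$. In view of \eqref{split}, we have to estimate
$\Prob(\cR)$. We first show that the solution is close to an eigenfunction on
each cluster. We then reduce to the case of $k+1$ consecutive sites, and
finally we compute their contribution.

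For a cluster $A$, the set $A^+$ is now an interval. Put
$\lambda_A=\lambda(A^+)$ and
\[
\mu^+=\log(2\bar a),\qquad\mu^-=\log(\eta b/4).
\]

\begin{lemma}\label{one}
The following hold on $\cG$.
\begin{itemize}
\item[(a)] For every cluster $A$,
$\|(\cH_{A^+}-\lambda_A)\,q|_{A^+}\|_2\le2t^{-1/2}$.
\item[(b)] If $q(A^+)\ge2/t$, then
$\log U\le t\lambda_A-\mu^-|z|+t^{1/2}$ for every $z\in A$. Moreover,
$\lambda_A\ge L'$ and $\lambda(A)\le\lambda_A\le\lambda(A)+C/b$.
\item[(c)] Let $D\subset\Lambda$ be an interval, and let $\phi$ be the
positive principal eigenfunction of $\cH_D$ with maximum one. Then
$\log U\ge t\lambda(D)-\mu^+|z|+\log(\phi(z)/2)$ for every $z\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $g$ be the restriction of $K^\Lambda_{t/2}(0,\cdot)$ to $A^+$, and put
$w=e^{(t/2)\cH_{A^+}}g$. By Proposition~\ref{paths}, $w\le u(t,\cdot)$ on
$A^+$, and the difference has total mass at most $U/t$. Let $\phi$ be the
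principal eigenfunction on $A^+$ with maximum one. Its values at neighbouring
sites differ by a factor of at most $\lambda_A\le2\bar a$. Hence
$\min\phi\ge\exp\{-t^{6\eta}\}$, and
\[
U\ge\langle\phi,w\rangle=e^{t\lambda_A/2}\langle\phi,g\rangle
\ge e^{t\lambda_A/2-t^{6\eta}}\|g\|_2 .
\]
Splitting the spectrum at $\lambda_A-t^{-1/2}$, we obtain
\[
\|(\cH_{A^+}-\lambda_A)w\|_2\le t^{-1/2}U+Ca\,e^{-t^{1/2}/2+t^{6\eta}}U .
\]
Replacing $w$ by $u(t,\cdot)$ costs at most $CaU/t$.

(b) By Proposition~\ref{paths}, some class $i$ with $z_i\in A$ has weight at
least $cU/t$. A path of this class crosses each maximal interval of low sites
strictly between $0$ and $z_i$. There are at most $|\Pi|+1$ such intervals,
with at least $|z_i|-|\Pi|-1$ sites in total. Crossing an interval of $m$
sites requires a run of length $m$. Since $A$ has diameter $O(R)$,
Lemma~\ref{runs} gives $\log U\le t\lambda_i-\mu^-|z|+O(t^{6\eta})$.

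A path from $z_i$ without a long run stays in $A^+$. So \eqref{vi} and
Lemma~\ref{runs} give
$e^{t\lambda_i}\le e^{t\lambda_i-R}+|\Lambda|^{1/2}e^{t\lambda_A}$, whence
$t\lambda_i\le t\lambda_A+C\ell$. This proves the first claim.
Lemma~\ref{apriori}(a) now gives $\lambda_A\ge L'$.

Let $\phi_{\rm h}$ and $\phi_{\rm l}$ be the restrictions of the principal
eigenfunction on $A^+$ to the high and to the low sites. The eigenvalue
equation at the low sites gives
\begin{equation}\label{lowpart}
\|\phi_{\rm l}\|_2\le\frac{2\|\phi_{\rm h}\|_2}{\lambda_A-L-2}
\le\frac Cb\|\phi_{\rm h}\|_2 .
\end{equation}
The equation at the high sites then gives $\lambda_A\le\lambda(A)+C/b$.

(c) Put $\lambda=\lambda(D)\in(0,2\bar a]$. If $|z|>t\lambda/2$, the claim
follows from $U\ge1$. Otherwise, go straight to $z$ and then stay in $D$. We
have $\xi\ge0$ and $\sum_yK^D_s(z,y)\ge\phi(z)e^{s\lambda}$. So these paths
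have weight at least $\phi(z)e^{t\lambda}\lambda^{-|z|}$ times the probability
that a sum of $|z|$ independent exponential variables of rate $\lambda$ is at
most $t$. By Markov's inequality, this probability is at least $1/2$.
\end{proof}

On $\cR$, each of the $k+1$ relevant sites has $q$-mass at least $\eps-C/b$,
since otherwise the other $k$ would contradict $\rho_k(t)\ge\eps$. By
Lemma~\ref{mass}(a), the values $W_A$ of the relevant clusters differ by at
most $C$. By Lemmas~\ref{one}(a) and~\ref{mass}(b), each site $y$ of a
relevant cluster $A$ satisfies
\begin{equation}\label{eig}
\xi(y)=\lambda_A-V_y+O(1/b),\qquad\text{where }
V_y=\sum_{y'\in A,\ y'\sim y}\frac{q(y')}{q(y)}\le C .
\end{equation}
Let $\cR_0\subset\cR$ be the event that the relevant sites are consecutive.

\begin{lemma}\label{reduce}
\begin{itemize}
\item[(a)] If $\beta>0$, then $\Prob(\cR)=o(\alpha^k)$.
\item[(b)] For the exponential law, $\Prob(\cR\setminus\cR_0)=o(r^{-k})$.
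\item[(c)] If $\beta<0$, then
\[
\Prob(\cR)\le t^{-k}e^{(v_k(\eps)+o(1))/\sigma},\qquad
\Prob(\cR\setminus\cR_0)\le t^{-k}e^{(v_k(\eps)-2+o(1))/\sigma}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix a possible list $\mathbf A=(A_1,\dots,A_j)$ of relevant clusters, and let
$S$ be the part of $\cR$ on which it occurs. Let $m\le2R+1$ be the largest
distance between successive sites of a common cluster. We may assume that it
is attained in $A_j$. Given $j$, $m$ and the leftmost point $x_i$ of each
$A_i$, there are at most $Cm^k$ lists. The event $\cR_0$ corresponds to
$j=m=1$.

Suppose that $m\ge2$, and let $x_0$ be a midpoint of the largest gap. Let
$D_-$ and $D_+$ be the parts of $A_j^+$ strictly to the left and to the right
of $x_0$. We use $q|_{D_\pm}$ as test functions; their norms are at least
$\eps/2$. By Lemma~\ref{one}(a) and Lemma~\ref{mass}(b) at $x_0$, on $S$ we
have
\[
\lambda_{A_j}-\delta_m\le\lambda(D_\pm)\le\lambda_{A_j},\qquad\text{where }
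\delta_m=(C/b)^{\lfloor m/2\rfloor}+Ct^{-1/2}.
\]
Note that $\sum_{m=2}^{2R+1}m^k\delta_m\to0$.

Shifting $\xi$ on $A_j\cap D_+$ does not change $\lambda(D_-)$. As long as
$\lambda(D_+)\ge L'-1$, it moves $\lambda(D_+)$ at rate at least $1/2$, by the
argument for \eqref{lowpart}. So the values of this shift that are compatible
with $S$ have length at most $4\delta_m$, whatever the shifts of
$A_1,\dots,A_{j-1}$. For each of these values, Lemma~\ref{jac} confines the
shifts of $A_1,\dots,A_{j-1}$ to a set of volume at most $Ct^{-(j-1)}$.

We apply Lemma~\ref{shift} with $\theta_i=\sigma$ for $A_1,\dots,A_{j-1}$
and, if $m\ge2$, with $\theta_j=\min\{1,\sigma\}$ for $A_j\cap D_+$. This
gives
\begin{equation}\label{SS}
\Prob(S)\le C\alpha^{j-1}\omega_m\Prob(S^+),\qquad\omega_1=1,\quad
\omega_m=\frac{\delta_m}{\min\{1,\sigma\}}\ \text{ for }m\ge2 .
\end{equation}
Potentials in $S^+$ arise from those in $S$ by raising $\xi$ on
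$\bigcup_iA_i$ by at most $\sigma$, with increments that differ by at most one
within each cluster.

(a), (b) Here $\sigma\ge1$ and $a\asymp b$, so $\mu^\pm\sim\log a=t\sigma/r$.
Let $\Xi$ be the maximum of $\xi(y)$ over $|y|\le r$, $y\notin\bigcup_iA_i$.
On $\cG$ we have $\Xi\in[L,\bar a]$, by (G2), and $\log U\ge t\Xi-2t\sigma$,
by Lemma~\ref{one}(c). Now use Lemma~\ref{one}(b) and \eqref{eig}. On $S^+$,
the values of $\xi$ on $A_i$ lie in $[L,\bar a+\sigma]$, differ from each
other by at most $C$, and are at least $\Xi+\sigma(|x_i|/(2r)-C)$.

Condition on the potential outside $\bigcup_iA_i$, and recall that
$h\asymp1/\sigma$ on $[L,\bar a+\sigma]$. The site $x_i$ contributes a factor
of at most $C\bar F(\Xi)e^{-c|x_i|/r}$. Each further site of $A_i$ contributes
at most $C\bar F(\Xi)/\sigma$. As $\bar F(\Xi)$ is the minimum of at least $r$
independent uniform variables, $\mathrm E\,\bar F(\Xi)^{k+1}\le Cr^{-k-1}$.
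Summing \eqref{SS} over the $x_i$, we find that the lists with given $j$ and
$m$ contribute at most
\[
Cm^k\omega_m\,\alpha^{j-1}(r\sigma)^{-(k+1-j)} .
\]
If $\beta>0$, then $(r\sigma)^{-1}=\alpha\log a/\sigma=o(\alpha)$, and (a)
follows because $j\le k$. For the exponential law, $\sigma=1$ and
$\alpha=o(1/r)$. So the terms with $j\ge2$ or $m\ge2$ sum to $o(r^{-k})$.

(c) Here $\sigma\to0$ and $\log\ell=o(1/\sigma)$. By \eqref{haz}, uniformly
for bounded $x$,
\begin{equation}\label{Hlin}
H(a+x)=\ell+(1+o(1))x/\sigma .
\end{equation}
Thus, except with probability $e^{-\ell^2}$, some site with $|z|\le t/\ell$
has $\xi(z)\ge a-\sqrt\sigma$. We add this requirement to $S$ before applying
\eqref{SS}. By Lemma~\ref{one}(b) and (c), every relevant cluster then has
$\lambda_A\ge a-o(1)$.

List the masses of the relevant sites from left to right. Comparing with the
definition of $V$, we see that $\sum_yV_y\le v+o(1)$, where $v=v_k(\eps)$. If
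the sites are not consecutive we may take $v=v_k(\eps)-2$, since each term of
$V$ is at least $2$. By \eqref{eig} and \eqref{Hlin}, on $S^+$ we have
\[
\sum_{y\in\bigcup_iA_i}H(\xi(y))\ge(k+1)\ell-(v+o(1))/\sigma .
\]
The left-hand side is a sum of $k+1$ independent standard exponential
variables. Hence $\Prob(S^+)\le t^{-k-1}e^{(v+o(1))/\sigma}$. It remains to
sum \eqref{SS}, using $|\Lambda|^j\alpha^{j-1}\le t\ell^C$ and
$\sum_mm^k\omega_m\le\ell^C$.
\end{proof}

We turn to consecutive sites. For $A_z=\{z,\dots,z+k\}\subset\Lambda$, put
$\nu=\lambda(A_z)$, and let $\pi$ be the positive principal eigenvector of
$\cH_{A_z}$ with sum one. With $\pi_0=\pi_{k+2}=0$, we have
\begin{equation}\label{coord}
\xi(z+i-1)=\nu-V_i(\pi),\qquad
V_i(\pi)=\frac{\pi_{i-1}+\pi_{i+1}}{\pi_i},\qquad\sum_iV_i=V .
\end{equation}
For a large constant $C_1$, define the events
\[
E_z^\pm=\Big\{\min_i\pi_i\ge\eps\mp\frac{C_1}b,\quad
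\nu-\frac{\mu^\mp|z|}t\ge\max_{y\in\Lambda\setminus A_z}
\Big(\xi(y)-\frac{\mu^\pm|y|}t\Big)\mp\frac{C_1}b\Big\}.
\]

\begin{lemma}\label{block}
$\Prob(\cR_0)\le\sum_z\Prob(E_z^+)$ and
$\sum_z\Prob(E_z^-)\le\Prob\{\rho_k(t)\ge\eps\}+O(t^{-k-1/2})$.
\end{lemma}

\begin{proof}
Suppose that $\cG$ holds, that $A_z$ is a cluster with $q(A_z)\ge1-C/b$, and
that the values of $\xi$ on $A_z$ differ by at most $C$. Lemmas~\ref{one}
and~\ref{mass}(b) give $\|(\cH_{A_z}-\nu)q|_{A_z}\|_2\le C/b$. By compactness
and the Perron--Frobenius theorem, the spectral gap of $\cH_{A_z}$ is bounded
below. Hence
\begin{equation}\label{qpi}
q|_{A_z}=\pi+O(1/b).
\end{equation}

On $\cR_0$ these hypotheses hold for some $z$, by \eqref{rel} and
\eqref{eig}. Then \eqref{qpi} gives the first condition in $E_z^+$. The
second follows from Lemma~\ref{one}(b) for $A_z$ and Lemma~\ref{one}(c) for
$D=\{y\}$.

On $E_z^-\cap\cG$ we have $\nu\ge a-\eta b/4-1$, by (G2), and so
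$A_z\subset\Pi$, by \eqref{coord}. We discard $\cG^c$. We also discard the
event that $A_z\subset\Pi$ and some close pair is not contained in $A_z$. By
\eqref{tail} and Lemma~\ref{good}, the probabilities of these events, summed
over $z$, are at most $t^{-k-1+O(\eta)}$.

On the rest of $E_z^-$, the set $A_z$ is a cluster and all other clusters are
single sites. In particular, these remaining events are disjoint for
different $z$. Lemma~\ref{one}(c) gives $\log U\ge t\nu-\mu^+|z|-C$. If $C_1$
is large, Lemma~\ref{one}(b) then shows that every other cluster $A$ has
$q(A^+)<2/t$. So \eqref{qpi} applies, and
$\rho_k(t)\ge\min_{A_z}q\ge\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
(a) By Lemma~\ref{reduce}(a), $\Prob(\cR)=o(\alpha^k)$. This was the only
point in the proof of Theorem~\ref{t2} at which we needed $d\ge2$.

(c) The upper bound follows from \eqref{split} and Lemma~\ref{reduce}(c). For
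the lower bound, fix $\delta>0$ and a probability vector $\pi^0$ with
$\min_i\pi_i^0>\eps$. For $|z|\le t/\ell$ consider the event that
\[
\xi(z+i-1)-(a+\delta-V_i(\pi^0))\in[0,\sigma]\ \text{ for all }i\le k+1,
\qquad\max_{\Lambda\setminus A_z}\xi\le a+\delta/2 .
\]
On this event $\nu\ge a+\delta$ and $\pi=\pi^0+o(1)$, so it is contained in
$E_z^-$. By \eqref{Hlin}, the condition on $\Lambda\setminus A_z$ holds with
probability tending to one, and the whole event has probability
$t^{-k-1}\exp\{(V(\pi^0)-(k+1)\delta+o(1))/\sigma\}$. Sum over $z$ and apply
Lemma~\ref{block}. Then let $\delta\to0$ and let $V(\pi^0)$ approach
$v_k(\eps)$.

(b) We compute $\sum_z\Prob(E_z^\pm)$ in the coordinates $(\nu,\pi)$. By the
Perron--Frobenius theorem, \eqref{coord} is a bijection from the product of
$\R$ and the open simplex onto $\R^{k+1}$. To find its Jacobian, put
$\theta_i=\log(\pi_{i+1}/\pi_i)$ and $\xi_i=\xi(z+i-1)$. Then
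\[
\sum_{i'\le i}\pi_{i'}^2\,d\xi_{i'}
=\Big(\sum_{i'\le i}\pi_{i'}^2\Big)d\nu-\pi_i\pi_{i+1}\,d\theta_i ,
\qquad 1\le i\le k+1,
\]
where the last term is absent for $i=k+1$. This system is triangular, and
$d\theta_1\cdots d\theta_k=d\pi/\prod_i\pi_i$. So the Jacobian with respect
to $d\nu\,d\pi$ is $J(\pi)$.

Put $\hat a=G(\log(2r))$. Since $1\le\gamma<2$, we have $\sigma\le1$ and
$\ell\sigma^2\to\infty$; in particular $1/b=o(\sigma)$. Moreover,
$h(\hat a)=(1+O(\log\ell/\ell))/\sigma$, and $H''=O(1/(\ell\sigma^2))$ on
$[\hat a/2,2\hat a]$. By Taylor's formula, uniformly for bounded $v\ge0$ and
$|x|\le2\ell^{1/3}$,
\begin{equation}\label{taylor}
\sigma f(\hat a+\sigma x-v)\sim\bar F(\hat a+\sigma x-v)
\sim(2r)^{-1}e^{-x+v/\sigma}.
\end{equation}
For all $x\ge0$, both quantities are at most $Cr^{-1}e^{-x/2+v/\sigma}$. This
is because $f'/f$ and $-h$ are at most $-1/(2\sigma)$ on $[\hat a-v,\infty)$.

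Write the maximum in $E_z^\pm$ as $\hat a+\sigma X_z$. The variable $X_z$ is
independent of $(\nu,\pi)$, and $\mu^\pm/t\sim\sigma/r$. By \eqref{taylor}
and the bound following it, uniformly in $z$ and for each fixed $x$,
\[
\Prob\{X_z\le x\}\to\exp\Big\{-\frac12\int_\R e^{-x-|s|}\,ds\Big\}
=\exp\{-e^{-x}\}.
\]
Using only the sites with $|y|\le r$, we also get
$\Prob\{X_z\le-x\}\le\exp\{-ce^x\}$ for $0\le x\le\ell^{1/3}$. In particular,
we may ignore the event $\{X_z\le-\ell^{1/3}\}$.

With $\nu=\hat a+\sigma x$, the second condition in $E_z^\pm$ reads
$x\ge X_z+(1+o(1))|z|/r+o(1)$. Let $X$ have distribution function
$\exp\{-e^{-x}\}$, so that $\mathrm Ee^{-(k+1)X}=(k+1)!$. The bounds above
justify dominated convergence, and we obtain
\begin{align*}
\sum_z\Prob(E_z^\pm)
&\sim\frac{\sigma r}{(2r\sigma)^{k+1}}
\int_\R\mathrm E\Big[\int_{X+|s|}^\infty e^{-(k+1)x}\,dx\Big]ds
\int_{\Sigma_{\eps\mp C_1/b}}Je^{V/\sigma}\,d\pi\\
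&=\frac{k!}{k+1}(2r\sigma)^{-k}\int_{\Sigma_{\eps\mp C_1/b}}Je^{V/\sigma}\,d\pi .
\end{align*}
The dilation that maps $\Sigma_{\eps\mp C_1/b}$ onto $\Sigma_\eps$ moves
points by $O(1/b)=o(\sigma)$. So we may replace the domain of integration by
$\Sigma_\eps$.

For $\gamma=1$, the resulting expression is of order $r^{-k}$, which is much
larger than $\alpha^k$. For $1<\gamma<2$, it equals
$t^{-k}e^{(v_k(\eps)+o(1))/\sigma}$. In both cases $\alpha^k$ and
$\Prob(\cR\setminus\cR_0)$ are of smaller order, by Lemma~\ref{reduce}. Part
(b) now follows from \eqref{split} and Lemma~\ref{block}.

Finally, in both (b) and (c) we have seen that $\alpha^k$ and
$\Prob(\cR\setminus\cR_0)$ are $o(\Prob\{\rho_k(t)\ge\eps\})$. By
\eqref{split}, the conditional probability of $\cR_0$ tends to one. On
$\cR_0$ the $k+1$ heaviest sites are the relevant ones, and they are
consecutive.
\end{proof}

\end{document}
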